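\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gG}{\varGamma}
\newcommand{\gL}{\varLambda}
\newcommand{\gS}{\varSigma}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}{\noindent{\sc Proof}: }
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The coincidence problem in arbitrary dimension]
{The coincidence problem for rational lattices\\ in arbitrary dimension}
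\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coincidence problem for a lattice $\gG$ asks how many isometries $R$ give an intersection $\gG\cap R\gG$ of prescribed index, and how many different intersections arise. Its known solutions use complex numbers or quaternions and stop at dimension $4$. We treat rational lattices of any dimension $d$. A finite recursion gives the local generating function of the isometries for every lattice and every prime. We show that either of the two counting functions is multiplicative exactly when $\gG$ has class number one. This answers a question of Zeiner for rational lattices, and we give a counterexample for irrational ones. For $d\ge3$ and any class number, both summatory functions are asymptotic to positive multiples of $N^{d-1}$. The recursion is solved for all hypercubic and all irreducible root lattices. In particular, we obtain both Dirichlet series for the hypercubic lattices with $d\le8$, which is precisely the range where they are Euler products, and the growth constant of $\OO(d,\QQ)$ in closed form for all $d\ge 3$.
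\end{abstract}

\maketitle

\section{Introduction}

Where two grains of a crystal meet, their lattices $\gG$ and $R\gG$ often share a sublattice of finite index. Then $R$ is called a \emph{coincidence isometry}, $\gG\cap R\gG$ is a \emph{coincidence site lattice} (CSL), and $\gS(R)=[\gG:\gG\cap R\gG]$ is the \emph{coincidence index}. Baake \cite{B} counted these isometries by index for the cubic lattices in dimensions $2$, $3$ and $4$, and for some modules that belong to quasicrystals. He obtained Euler products and derived growth rates from them. At the end of his article, he asked about higher dimensions, and about root lattices in particular. He named two obstacles: the lack of a substitute for quaternions, and the failure of unique factorization.

Later work added the root lattice $A_4$ \cite{BGHZ}, and showed that for $d=4$ the CSLs have to be counted separately from the isometries \cite{BZ1}. Zeiner \cite{Z} asked whether multiplicativity of the first count implies that of the second. For $d\ge5$, there are index formulas \cite{Zou} and further partial results, which are surveyed in \cite{BZ2}.

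Some relevant facts are known in a different language. For \emph{maximal} $p$-adic lattices, the local count of isometries occurs in Shimura's work on the mass formula \cite{Sh}. The graphs of coincidence isometries are the rational points of a flag variety, so their order of growth is covered by \cite{FMT}. Chenevier \cite{C1,C2} proved that Kneser neighbours are equidistributed in a genus. These results do not count CSLs. They also do not give the Euler factors of non-maximal lattices, which are already needed for $\ZZ^8$, $D_8$ and $A_7$.

The aim of this article is to deal with both obstacles for all rational lattices. It is organized as follows.

Section 2 solves the local problem. Theorem~\ref{rec} computes the generating function of the isometries for every $p$-adic lattice, including $p=2$.

Section 3 contains the global results. The counting functions are multiplicative exactly for class number one, and are then given by the local factors (Theorem~\ref{mult}). For every rational lattice with $d\ge3$, we determine the asymptotic number of coincidence isometries and of CSLs (Theorem~\ref{asym}).

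Sections 4 and 5 give explicit formulas for the hypercubic lattices and for the other irreducible root lattices, in all dimensions. The concluding remarks say what is left open, and the Appendix evaluates two sums over finite Abelian groups.

\section{Preliminaries and the local problem}

Let $\gG$ be a lattice in Euclidean $d$-space, with point group $\OO(\gG)$. We write $|\OO(\gG)|\,f^{\iso}(m)$ for the number of coincidence isometries of index $m$, so that $f^{\iso}(m)$ counts the lattices $R\gG$. The number of CSLs of index $m$ is $f(m)$. The two Dirichlet series are denoted by $\varPhi^{\iso}(s)$ and $\varPhi(s)$. The series given in \cite{B} for $d=4$ are of the first kind.

We call $\gG$ \emph{rational} if, after a rescaling, $Q(x)=\frac12\,x\cdot x$ takes integer values on $\gG$. The coincidence isometries then form the orthogonal group $\OO(V)$ of $V=\QQ\gG$. Put $V_p=V\otimes\QQ_p$ and $\gG_p=\gG\otimes\ZZ_p$, and write $\simeq$ for isometry. The \emph{genus} of $\gG$ consists of the lattices $\gG'\subset V$ with $\gG'_p\simeq\gG_p$ for all $p$. It splits into finitely many isometry classes. Their number is the \emph{class number}, and $\mass(\gG)$ is the sum of $1/|\OO(\gG')|$ over the classes. We refer to \cite{OM} for background.

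Let $a(m)$ be the number of $\gG'$ in the genus with $[\gG:\gG\cap\gG']=m$, and let $b(m)$ be the number of different intersections that they produce. A lattice is determined by its completions, and these can be changed at will at finitely many primes. So $a$ and $b$ are multiplicative. With $L=\gG_p$, their Euler factors are
\[
 Z_L=\sum_{L'\simeq L}[L:L\cap L']^{-s}
 \qquad\text{and}\qquad
 C_L=\sum_{M}[L:M]^{-s},
\]
where $L'$ runs through lattices in $V_p$ and $M$ through the different intersections $L\cap L'$. Both are power series in $t=p^{-s}$. We also put $q=1/p$.

\subsection{Regular pairs}

For the rest of this section, $L$ and $L'$ are \emph{even} lattices in $V_p$, which means that $Q$ takes values in $\ZZ_p$ on them. Then $L\subset L^*$, and $Q$ induces a form on $L^*/L$ with values in $\QQ_p/\ZZ_p$. A subgroup on which it vanishes is \emph{isotropic}. The lattice $L$ is \emph{maximal} if $0$ is the only such subgroup.

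Divide $L/pL$ by the space of those vectors in its radical on which $Q$ vanishes. The result is a non-singular quadratic space over $\mathbb F_p$, of Witt index $r$ and dimension $2r+\varepsilon$, where $\varepsilon\in\{0,1,2\}$. We call $(r,\varepsilon)$ the \emph{type} of $L$.

The lattice $(L+L')\cap L^*=L+(L'\cap L^*)$ is even. Hence
\[
 I(L,L'):=\bigl((L+L')\cap L^*\bigr)/L
\]
is an isotropic subgroup of $L^*/L$. For maximal lattices, the following lemma is the classical elementary divisor theorem \cite{Ei}.

\begin{lemma}\label{std}
Let $\vol(L)\le\vol(L')$. Then $I(L,L')=0$ if and only if there are $k\ge0$, integers $a_i\ge1$ and orthogonal decompositions
\begin{equation}\label{form}
 L=L_0\perp\bigoplus_{i=1}^k\langle e_i,f_i\rangle,\qquad
 L'=L_0\perp\bigoplus_{i=1}^k\langle p^{a_i}e_i,p^{-a_i}f_i\rangle
\end{equation}
with $Q(e_i)=Q(f_i)=0$ and $e_i\cdot f_i=1$. In this case, $L'\simeq L$.
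\end{lemma}

\pf Clearly, \eqref{form} implies $I(L,L')=0$. Conversely, let $L'\cap L^*\subset L$. If $L'\subset L$, then $L'=L$. Otherwise, choose $y_1,\dots,y_k\in L'$ that form a basis of $A=L'/(L\cap L')$, with orders $p^{a_1}\ge\dots\ge p^{a_k}>1$. Since $A$ embeds into $V_p/L^*$, the vectors $x_i=p^{a_i}y_i\in L$ are linearly independent modulo $pL^*$. So $x\mapsto(x\cdot x_i)_i$ maps $L$ onto $\ZZ_p^k$, and
\begin{equation}\label{M}
 M=\{x\in L\mid x\cdot y_i\in\ZZ_p\text{ for all }i\}
\end{equation}
has index $|A|$ in $L$. It contains $L\cap L'$, whose index is at most $|A|$ by the assumption on the volumes. Hence $M=L\cap L'$.

Take $x\in L$ with $x\cdot x_1=1$. Then $p^{a_1}x\in M\subset L'$. The lattices $\langle x,x_1\rangle\subset L$ and $\langle p^{a_1}x,y_1\rangle\subset L'$ span the same plane. Each has unit determinant and a primitive vector with $Q\equiv0$ mod $p$. So each splits off orthogonally and has a basis on the two isotropic lines of that plane. Now apply induction to the orthogonal complement. \qed

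\smallskip
We call a pair as in \eqref{form} \emph{regular}, with \emph{group} $A=\bigoplus_i\ZZ/p^{a_i}\ZZ$. This is a symmetric relation. Put
\[
 \delta_k=\prod_{i=0}^{k-1}(1-q^{r-i})(1+q^{r+\varepsilon-1-i}),
\]
which vanishes for $k>r$.

\begin{lemma}\label{count}
Let $A$ be a finite Abelian $p$-group of rank $k$. The number of $L'$ such that $(L,L')$ is regular with group $A$ is
\[
 N_L(A)=\delta_k\,|A|^{d-1}/|\Aut A|.
\]
\end{lemma}

\pf Normalize $\vol(L)=1$. Call $(x_1,\dots,x_k)\in L^k$ admissible if the $x_i$ are independent modulo $pL^*$, with $p^{2a_i}\mid Q(x_i)$ and $p^{a_i+a_j}\mid x_i\cdot x_j$.

A space of type $(r,\varepsilon)$ has $(p^r-1)(p^{r+\varepsilon-1}+1)$ non-zero vectors with $Q=0$. Choosing the $x_i$ one at a time, we find that the conditions have $\delta_k\,p^{kd-k(k+1)/2}$ solutions modulo $p$. At each of them, the differential of the $k(k+1)/2$ functions $Q(x_i)$ and $x_i\cdot x_j$ $(i<j)$ is surjective modulo $p$. By Hensel's lemma, the admissible tuples have measure $\delta_k|A|^{-k-1}$.

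Given an admissible tuple, put $y_i=p^{-a_i}x_i$ and $L'=M+\sum_i\ZZ_py_i$, with $M$ from \eqref{M}. This lattice is even, with $L'\cap L^*=M$, $L'/M\cong A$ and $[L:M]=|A|$. So $(L,L')$ is regular with group $A$. By the previous proof, each such $L'$ arises from exactly those tuples for which the $y_i$ form a basis of $L'/(L\cap L')$ with orders $p^{a_i}$. These $(y_i)$ fill $|\Aut A|$ cosets of $(L\cap L')^k$, so the corresponding $(x_i)$ have measure $|\Aut A|\,|A|^{-k-d}$. Division gives the claim. \qed

\smallskip
The sum over $A$ is evaluated in the Appendix, with the result
\begin{equation}\label{G}
 G_L:=\sum_A\frac{N_L(A)}{|A|^s}
 =\prod_{i=1}^r\frac{1+p^{d-r-\varepsilon-i}\,t}{1-p^{d-1-i}\,t}.
\end{equation}
For the CSLs, we need a weighted version. Let $\alpha(A)=\prod_{i<j}p^{\min(a_i,a_j)}$ be the number of alternating forms on $A$. For a function $\eta:\NN\to\NN$, put
\begin{equation}\label{H}
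 H_L[\eta]=\sum_A\frac{N_L(A)\,|A|^{-s}}{\alpha(A)\,\eta(a_1)\cdots\eta(a_k)}.
\end{equation}
For all $\eta$ that occur below, this is a finite combination of geometric series; see the Appendix.

\begin{prop}\label{max}
If $L$ is maximal, then $Z_L=G_L$, $C_{L^*}=H_L[1]$ and $C_L=H_L[\eta]$, where
\[
 \eta(a)=\bigl|\{u\in L^*/L\mid p^au=0,\ p^aQ(u)=0\}\bigr|.
\]
\end{prop}

\pf All pairs $(L,L')$ with $L'\simeq L$ are regular. This gives the first formula, which is the case known from \cite{Sh}.

Fix a pair \eqref{form} and put $M=L\cap L'$. Then
\[
 M^*/M=(L'/M\oplus L/M)\perp L_0^*/L_0,
\]
where $L/M$ is dual to $A=L'/M$. By Lemma~\ref{std}, the $L''\simeq L$ with $L\cap L''=M$ correspond to the isotropic complements of $L^*/M$ in $M^*/M$. A complement is the graph of a homomorphism $(\varphi,\psi):A\to L/M\oplus L_0^*/L_0$. Here, $\varphi$ amounts to an arbitrary bilinear form $B(y,y')=y\cdot\varphi(y')$ on $A$. Let $u_i=\psi(y_i)$ for a basis $(y_i)$ of $A$. The graph is isotropic if and only if
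\[
 B(y_i,y_i)=-Q(u_i)\quad\text{and}\quad B(y_i,y_j)+B(y_j,y_i)=-u_i\cdot u_j.
\]
This is solvable exactly when $p^{a_i}Q(u_i)=0$ for all $i$, and then has $\alpha(A)$ solutions. So $M$ arises $\alpha(A)\prod_i\eta(a_i)$ times.

Since $L^*\cap L'^*=(L+L')^*$, the series $C_{L^*}$ counts the sums $L+L'$. Such a sum determines $M=L\cap(L+L')^*$, and $L+L''=L+L'$ means $\psi=0$. So each sum arises $\alpha(A)$ times. \qed

\smallskip
The last paragraph also applies to the regular pairs of a non-maximal $L$, because $I(L,L')$ depends only on $L+L'$.

\subsection{A recursion for arbitrary lattices}

Fix a Haar measure on the unimodular group $\OO(V_p)$, and let $o(L)$ be the measure of $\OO(L)$. Normalize volumes in $V_p$ so that those of lattices are powers of $p$. Then
\[
 W(L,L')=\int_{\OO(V_p)}\vol(L+gL')^{-s}\,dg
\]
is a formal Laurent series in $t$. It is symmetric in $L$ and $L'$, it depends only on their isometry classes, and
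\[
 W(L,L)=o(L)\vol(L)^{-s}Z_L.
\]
Let $P\supset L$ be maximal. The ratio of $\vol(L+gL)$ and $\vol(P+gP)$ lies between two positive constants. So \eqref{G} shows that $Z_L$ converges for $\mathrm{Re}(s)>d-2$.

Let $\cE(L)$ be the set of isotropic subgroups $X\subset L^*/L$ with $pX=0$, and let $L_X$ be the preimage of $X$ in $L^*$. For an $\mathbb F_p$-space $Y$ of dimension $j$, put
\[
 \mu(Y)=(-1)^jp^{j(j-1)/2},\qquad \phi(Y)=\prod_{i=0}^{j-1}(p^s-p^i).
\]
Finally, for $X\in\cE(L)$, define
\[
 c_X=|X|^s\sum_{X\subset Y\in\cE(L)}\frac{\mu(Y)\,\mu(Y/X)}{\phi(Y)}\ \in\ \QQ(t).
\]

\begin{theorem}\label{rec}
For even lattices with $\vol(L)\le\vol(L')$, one has
\begin{equation}\label{receq}
 \sum_{X\in\cE(L)}c_X\,W(L_X,L')=
 \begin{cases}
 o(L)\vol(L)^{-s}\,G_L,&\text{if }L'\simeq L,\\
 0,&\text{otherwise.}
 \end{cases}
\end{equation}
For every $L$, these relations express $Z_L$ in finitely many steps as a $\QQ(t)$-linear combination of the products $G_P$, where $P$ runs through the even lattices that contain $L$.
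\end{theorem}

\pf Let $I\subset L^*/L$ be isotropic. For any $\mathbb F_p$-space $X$, one has $|X|^s=\sum_{Y\subset X}\phi(Y)$. For $s\in\NN$, this follows by sorting the $s$-tuples in $X$ by their span, and both sides are polynomials in $p^s$. Apply it to $X\cap I$. Since $\mu$ is the M\"obius function of the lattice of subspaces, we obtain
\[
 \sum_{X\subset Y}\mu(Y/X)\,|X\cap I|^s=
 \begin{cases}\phi(Y),&\text{if }Y\subset I,\\0,&\text{otherwise,}\end{cases}
\]
for $Y\in\cE(L)$. Multiply by $\mu(Y)/\phi(Y)$ and sum over $Y$. This gives
\[
 \sum_Xc_X\,|X|^{-s}|X\cap I|^s=\sum_{Y\subset I,\ pY=0}\mu(Y)=
 \begin{cases}1,&\text{if }I=0,\\0,&\text{otherwise.}\end{cases}
\]
For $I=I(L,gL')$, we have $\vol(L_X+gL')=\vol(L+gL')\,|X|/|X\cap I|$. So the left side of \eqref{receq} is the integral of $\vol(L+gL')^{-s}$ over those $g$ for which $I(L,gL')=0$. Lemmas~\ref{std} and~\ref{count} now give \eqref{receq}.

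The coefficient $c_0=1+O(t)$ is not zero. So \eqref{receq} expresses $W(L,L')$ through pairs with a larger product of volumes. By the symmetry of $W$, we can always put the lattice of smaller volume first. Only finitely many even lattices contain $L$, so the process stops. Finally, computing the measure of $\{g\mid gL\subset P\}$ in two ways gives
\begin{equation}\label{ratio}
 \frac{o(P)}{o(L)}=\frac{|\{L'\subset P\mid L'\simeq L\}|}{|\{P'\supset L\mid P'\simeq P\}|},
\end{equation}
which is a quotient of two finite counts. \qed

\begin{coro}\label{two}
Suppose that $\cE(L)$ consists of\/ $0$ and of $j$ groups of order $p$, whose lattices $L_X$ are all isometric to $P$. Let $P$ have $\nu$ sublattices isometric to $L$. Then
\[
 Z_L=\frac{1-t}{1+(j-1)t}\,G_L+\frac{j\nu t}{(1+(j-1)t)^2}\,Z_P.
\]
\end{coro}

\pf Here, $c_0=(1+(j-1)t)/(1-t)$, and $c_X=-1/(1-t)$ for $X\ne0$. Use \eqref{receq} for $L'=L$ and for $L'=P$, and eliminate $W(L,P)$. By \eqref{ratio}, $o(P)/o(L)=\nu/j$. \qed

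\section{Rational lattices: the global problem}

Let $\gG$ be rational, scaled so that $Q(\gG)\subset\ZZ$. Let $S$ be the set of primes that divide $2\det\gG$. For $p\notin S$, a lattice $\gG'$ in the genus with $[\gG:\gG\cap\gG']=p$ is a \emph{$p$-neighbour} in the sense of Kneser \cite{Kn}. By the proof of Proposition~\ref{max}, it is determined by $\gG\cap\gG'$.

\subsection{Multiplicativity}

The class number decides whether the Euler products of \cite{B} persist.

\begin{theorem}\label{mult}
For a rational lattice $\gG$ of any dimension, the following are equivalent.
\begin{enumerate}
\item $\gG$ has class number one.
\item $f^{\iso}$ is multiplicative.
\item $f$ is multiplicative.
\end{enumerate}
In this case, $\varPhi^{\iso}(s)=\prod_pZ_{\gG_p}$ and $\varPhi(s)=\prod_pC_{\gG_p}$.
\end{theorem}

\pf If (1) holds, then $f^{\iso}=a$ and $f=b$. It remains to derive (1) from (2) and from (3).

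The \emph{$p$-part} of a sublattice $M\subset\gG$ is the lattice that agrees with $M$ at $p$ and with $\gG$ elsewhere. We first show, as in \cite{Z}, that the $p$-part of a CSL is a CSL. Let $m$ be a power of $p$ and $p\nmid n$. Let $\gS(R)=m$ and $\gS(R')=n$. At $p$, the lattice $RR'\gG$ agrees with $R\gG$. At all other primes, $\gG\cap RR'\gG$ agrees with $R(\gG\cap R'\gG)$. So $\gG\cap RR'\gG$ has index $mn$ and $p$-part $\gG\cap R\gG$. Taking one $R$ and one $R'$ for each CSL of index $m$ and $n$, we get $f(m)f(n)$ different CSLs. Under (3), there are no others of index $mn$. Under (2), take one $R$ and one $R'$ for each lattice $R\gG$ and $R'\gG$ instead. The resulting $f^{\iso}(m)f^{\iso}(n)$ lattices $RR'\gG$ are different, and again there are no others.

The group $\SO(V)$ is dense in any finite product of the $\SO(V_p)$, see \cite[\S101]{OM}, and each $\OO(\gG_p)$ is open and contains a reflection. Hence any lattice in the genus agrees with some $R\gG$ at finitely many prescribed primes.

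Let $\gG'$ be a $p$-neighbour of $\gG$, and choose $R$ with $R\gG_p=\gG'_p$. Then $\gG\cap\gG'$ is the $p$-part of $\gG\cap R\gG$, so it equals some $\gG\cap R'\gG$. A neighbour is determined by its intersection, whence $\gG'=R'\gG$. Thus, all neighbours of any copy of $\gG$ are copies of $\gG$. Every class in the genus has a member that agrees with $\gG$ at all $p\in S$. By \eqref{form}, this member is joined to $\gG$ by a chain of neighbours. This proves (1). \qed

\smallskip
Class number one forces $d\le10$ \cite{Wa}. For $d\ge3$, there are only finitely many such lattices up to similarity, and they are listed in \cite{LK}. So this is also the list of rational lattices with $d\ge3$ whose generating functions are Euler products.

\subsection{A digression on irrational lattices}

Without rationality, the answer to Zeiner's question is negative. Equip $\RR^4$ with the form $\sum_i\lambda_ix_i^2$, where the $\lambda_i>0$ are linearly independent over $\QQ$, and take
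\[
 \gG=\ZZ^4+\ZZ\cdot\tfrac13(1,1,1,0)+\ZZ\cdot\tfrac15(1,1,0,1).
\]
A coincidence isometry is a rational matrix, so it preserves each $x_i^2$. Hence the coincidence isometries are the $16$ sign changes. Up to $\pm1$, the identity has index $1$, and the sign changes of $x_3$ and of $x_4$ have indices $3$ and $5$. The other five have index $15$, and all of them give the CSL $\ZZ^4$. Therefore,
\[
 \varPhi(s)=(1+3^{-s})(1+5^{-s}),\qquad
 \varPhi^{\iso}(s)=1+\tfrac1{3^s}+\tfrac1{5^s}+\tfrac5{15^s}.
\]
So $f$ is multiplicative and $f^{\iso}$ is not.

\subsection{Asymptotic behaviour}

Let $\gG$ be rational again, with $d\ge3$ and arbitrary class number. We need one result on automorphic forms.

Let $T\supset S$ be a finite set of primes. Let $K=\prod_pK_p$, where $K_p\subset\SO(V_p)$ is a compact open subgroup that equals $\SO(\gG_p)$ for $p\notin T$. Give $\mathcal X=\SO(V)\backslash\SO(V\otimes\mathbb A_f)$ its invariant probability measure, where $\mathbb A_f$ denotes the finite adeles. For $p\notin T$, the neighbour operator acts on functions on the finite set $\mathcal X/K$ by
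\[
 (\mathsf T_p\varphi)(g)=\sum_h\varphi(gh).
\]
Here, $h$ runs through the cosets in $\SO(V_p)/K_p$ that define $p$-neighbours of $\gG$. These operators commute and are self-adjoint. The \emph{spinor characters} on $\mathcal X/K$ come, through the spinor norm, from real Dirichlet characters $\chi$ that are unramified outside $T$. They are eigenfunctions, with eigenvalues $\chi(p)a(p)$. Chenevier \cite[\S5]{C1} proved that
\begin{equation}\label{gap}
 \|\mathsf T_p\|=O(p^{d-5/2})\quad\text{on the orthogonal complement of the spinor characters.}
\end{equation}
(He works with the full orthogonal group. To get this version, use the level $\OO(\gG_p)$ for $p\notin T$ and extend functions by zero.)

\begin{theorem}\label{asym}
Let $\gG$ be a rational lattice of dimension $d\ge3$. The product
\[
 \rho=\prod_p\Bigl(1-\frac1p\Bigr)Z_{\gG_p}\Big|_{s=d-1}
\]
converges absolutely, and the number of coincidence isometries of index $\le N$ is asymptotically
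\[
 \frac{\rho}{(d-1)\mass(\gG)}\,N^{d-1}.
\]
The number of CSLs of index $\le N$ is asymptotically $\gamma N^{d-1}$, where $\gamma>0$ is given by the convergent series \eqref{gamma} below.
\end{theorem}

\pf For $p\notin S$, we have $r\ge1$ and $r+\varepsilon\ge2$. Lemma~\ref{count} and \eqref{G} give
\[
 a(p)p^{1-d}=q+O(q^2),\qquad Z_{\gG_p}\big|_{s=d-1}=1+q+O(q^2).
\]
So $\rho$ converges. Let $\cM$ be the set of $m\in\NN$ in which no prime outside $S$ has exponent exactly $1$. The same estimates show that
\begin{equation}\label{dom}
 \sum_{m\in\cM}a(m)\,m^{1-d}<\infty.
\end{equation}
Every index is uniquely a product $mn$, where $m\in\cM$ and $n$ is squarefree with no prime factor in $T=S\cup\{p\mid m\}$.

Fix $m$, and let $\sum'$ denote summation over these $n$. The series $\sum'\chi(n)a(n)n^{-s}$ is the Dirichlet $L$-function $\mathrm L(s-d+2,\chi)$ times a series that converges absolutely for $\mathrm{Re}(s)>d-3/2$. Hence $\sum'_{n\le x}\chi(n)a(n)=o(x^{d-1})$ for non-principal $\chi$, while
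\[
 \sideset{}{'}\sum_{n\le x}a(n)\sim\theta_m\,x^{d-1},\qquad
 \theta_m=\frac1{d-1}\prod_{p\in T}(1-q)\prod_{p\notin T}(1-q)\bigl(1+a(p)p^{1-d}\bigr).
\]

Let $\cF$ be a non-empty set of lattices in the genus, each meeting $\gG$ in index $m$. For $g\in\mathcal X$, put $\varphi(g)=1$ if some member of $g\cF$ is isometric to $\gG$, and $\varphi(g)=0$ otherwise. Let $\omega(\cF)$ be the mean of $\varphi$. If $\cF$ has one element, then
\[
 \omega(\cF)=\kappa:=\frac1{|\OO(\gG)|\mass(\gG)},
\]
because the invariant measure gives the class of $\gG'$ a weight proportional to $1/|\OO(\gG')|$. In general, $\kappa\le\omega(\cF)\le1$.

Suppose that $\gG'$ in the genus meets $\gG$ in index $n$. Let $\cF(\gG')$ arise from $\cF$ by replacing all components outside $T$ by those of $\gG'$. For $p\in T$, let $K_p$ be the common stabilizer of the members of $\cF$. The number of $\gG'$ for which $\cF(\gG')$ contains a copy of $\gG$ is then $(\mathsf T_n\varphi)(1)$, where $\mathsf T_n=\prod_{p\mid n}\mathsf T_p$. Split $\varphi$ into its mean, a combination of non-trivial spinor characters, and a part orthogonal to all spinor characters. By \eqref{gap}, the last part contributes $O(n^{d-9/4})$ for each $n$. Consequently,
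\begin{equation}\label{equi}
 \sideset{}{'}\sum_{n\le x}(\mathsf T_n\varphi)(1)\sim\omega(\cF)\,\theta_m\,x^{d-1}.
\end{equation}
The left side is at most $\sum'_{n\le x}a(n)$, which is $O(x^{d-1})$ uniformly in $m$ and $\cF$. By \eqref{dom} and dominated convergence, we may therefore put $x=N/m$ and sum \eqref{equi} over $m$, with up to $a(m)$ sets $\cF$ for each $m$.

First, take all sets with one element. This gives
\[
 \lim_{N\to\infty}N^{1-d}\sum_{\ell\le N}f^{\iso}(\ell)
 =\kappa\sum_{m\in\cM}\frac{a(m)\,\theta_m}{m^{d-1}}=\frac{\kappa\rho}{d-1},
\]
which is the first claim.

Next, let $M$ run through the $b(m)$ intersections of index $m$. Let $\cF_M$ be the set of all lattices in the genus that meet $\gG$ in $M$. Neighbours are determined by their intersections, so the $b(mn)$ intersections of index $mn$ correspond bijectively to the pairs $(M,\gG')$. The lattices that produce such an intersection form the set $\cF_M(\gG')$. The intersection is a CSL exactly when this set contains a copy of $\gG$. So the second claim holds with
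\begin{equation}\label{gamma}
 \gamma=\sum_{m\in\cM}\frac{\theta_m}{m^{d-1}}\sum_M\omega(\cF_M).
\end{equation}
All terms are non-negative, and that for $m=1$ is positive. \qed

\section{The hypercubic lattices}

We consider $\ZZ^d$, its even sublattice $D_d$, and $D_d^*$. Dual lattices have the same coincidence indices \cite[\S2]{B}, so $D_d^*$ matters only for the CSLs.

For an integral lattice $\gG$, put
\[
 \varXi_d(s)=\frac{\prod_{j=0}^{d-2}\zeta(s-j)}{\prod_{j=0}^{\lfloor d/2\rfloor-1}\zeta(2s-2j)}\times
 \begin{cases}1,&d\text{ odd},\\ \mathrm L(s+1-\frac d2,\chi),&d\text{ even},\end{cases}
\]
where $\chi$ is the character of $\QQ\bigl(\sqrt{(-1)^{d/2}\det\gG}\,\bigr)$, possibly trivial. Suppose that $\gG_p$ is even with $2r+\varepsilon=d$. Then $\gG_p$ is maximal, and $\varepsilon=1-\chi(p)$ if $d$ is even. By \eqref{G}, $Z_{\gG_p}$ is the Euler factor of $\varXi_d$. If $\gG_p$ is also self-dual, then $C_{\gG_p}=H_{\gG_p}[1]$. For the hypercubic lattices, this settles all odd primes.

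\subsection{The prime $2$}

Let $L=\ZZ_2^d$, and let $D$ be its even sublattice. The non-zero classes of $D^*/D$ have $Q$-values $\frac12,\frac d8,\frac d8$. So $D$ is maximal unless $8\mid d$.

The type of $D$ is that of the binary code of even words, with half the weight as quadratic form. The Gauss sum of this form is $\mathrm{Re}\,(1+i)^d$. Hence $\varepsilon=0,1,2$ according as $\cos(\pi d/4)$ is positive, zero or negative. Also, $2r+\varepsilon=d-2$ if $4\mid d$, and $2r+\varepsilon=d-1$ otherwise.

If $8\mid d$, then $D=\gL_1\cap\gL_2$ has two proper even overlattices, which are exchanged by an isometry of $D$. They are copies of the self-dual lattice $\gL$ of type $(d/2,0)$. The sublattices of $\gL$ isometric to $D$ are the $\{y\mid x\cdot y\equiv0\bmod2\}$ with $0\ne x\in\gL/2\gL$ and $Q(x)=0$. They form one orbit under $\OO(\gL)$, of size
\[
 \nu=(2^{d/2}-1)(2^{d/2-1}+1).
\]

\begin{prop}\label{dyadic}
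If $8\nmid d$, then $Z_D$, $C_D$ and $C_{D^*}$ are given by Proposition~$\ref{max}$. If $8\mid d$, then
\begin{align*}
 Z_D&=\frac{1-t}{1+t}\,G_D+\frac{2\nu t}{(1+t)^2}\,G_\gL,\\
 C_D&=\frac1{\nu t}\sum_A\frac{N_\gL(A)}{\alpha(A)|A|^s}\bigl(2^{\rk A}+2^{\rk 2A}-2\bigr),\\
 C_{D^*}&=H_D[1]+\frac{2t}{\nu}\sum_A\frac{N_\gL(A)}{\alpha(A)|A|^s}\bigl(\nu+1-2^{\rk A}\bigr).
\end{align*}
The factors of $L=\ZZ_2^d$ are as follows.
\[
\begin{array}{c|c|c}
 &Z_L&C_L\\ \hline
 4\nmid d&G_D&H_D[2]\\
 d\equiv4\ (8)&(1+2t)\,G_D&H_D[2]+t\,C_D\\
 8\mid d&(1-t)\,G_D+t\,Z_D&H_D[2]+t\,(C_D-1)
\end{array}
\]
\end{prop}

\pf Let first $8\mid d$. The formula for $Z_D$ is Corollary~\ref{two} with $j=2$. Below, $D'$ is a copy of $D$ and $\gL'$ is a copy of $\gL$.

\emph{Intersections for $D$.} By Lemma~\ref{std}, $I(D,\gL')\ne0$. So $(D+\gL')\cap D^*$ is one of $\gL_1,\gL_2$, and the other one satisfies $\gL_i\cap\gL'=D\cap\gL'$. Applied to the pair $(D',\gL_1)$, this gives $D\cap D'=D\cap\gL'$ for some $\gL'\supset D'$. Hence every $D\cap D'$ has the form
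\[
 M=\gL_i\cap\gL'\subset D.
\]

Conversely, take such an $M$, and put $(\gL_i,\gL')$ into the form \eqref{form}, with group $A$ of rank $k$. The condition $M\subset D$ says that the vector $x$ which defines $D$ is one of the $2^k-1$ non-empty sums of the $f_l$. Let $f_j$ be a summand with $a_j$ minimal. Replace $f_j$ by $x$, and $e_l$ by $e_l-e_j$ for the other summands. This preserves \eqref{form}, so we may assume $x=f_j$. Doubling any basis vector $2^{-a_l}f_l$ of $\gL'$ gives a lattice $D'$ with $D\cap D'=M$. Unless $M=D$, we can choose $l$ such that $f_j/2\in D'$, and then $(D,D')$ is not regular.

We must decide when the same $M$ also comes from $\gL_{3-i}$, which has $\langle2e_j,f_j/2\rangle$ in place of $\langle e_j,f_j\rangle$. As $M^*/M$ has rank $2k$, this requires $\gL_{3-i}/M$ to have rank $k$, which means $a_j=1$. If $a_j=1$, the exchange of $2e_j$ and $f_j$ preserves $M$ and maps $\gL_i$ to $\gL_{3-i}$. So we give $M$ the weight $\frac12$ if $a_j=1$, and the weight $1$ otherwise. The second case occurs for $2^{\rk2A}-1$ choices of $x$. Thus the weights for fixed $M$ add up to $\frac12(2^{\rk A}+2^{\rk2A}-2)$. There are $N_\gL(A)/\alpha(A)$ intersections $\gL_i\cap\gL'$ with group $A$. Averaging over the $\nu$ copies of $D$ in $\gL_i$, and summing over $i$, gives $C_D$.

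\emph{Sums for $D$.} The regular pairs contribute $H_D[1]$ to $C_{D^*}$. For any other pair, $D+D'$ contains some $\gL_i$ and some $\gL'\supset D'$. So it equals $\gL_i+\gL'=M^*$, where $M=\gL_i\cap\gL'$. Here, $M^*\cap D^*=\gL_i$, which determines $i$ and shows $M\not\subset D$. Conversely, let $M=\gL_i\cap\gL'\not\subset D$. The copies of $D$ in $\gL'$ intersect in $2\gL'$, while $\gL'/(D\cap M)$ has rank at most $d/2+1<d$. So one such copy $D'$ does not contain $D\cap M$, and then $D+D'=M^*$. Since $[M^*:D]=2|A|$, the same averaging gives $C_{D^*}$.

\emph{The lattice $L$.} Now, let $d$ be arbitrary. All odd self-dual lattices $L'$ in $V_2$ are isometric to $L$ \cite[93:16]{OM}. Each $D'$ is the even sublattice of three of them if $d\equiv4$ mod $8$, and of one otherwise. If $L\cap L'$ is even, it equals $D\cap D'$, so its index in $L$ is $2[D:D\cap D']$. If it is odd, its index is $[D:D\cap D']$.

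An odd vector of $L\cap L'$ gives a class in $D^*/D$ with $Q=\frac12$ that is orthogonal to $I(D,D')$. This forces $I(D,D')=0$. If $(D,D')$ is regular, then $L$ and $L'$ arise by enlarging the common summand in \eqref{form}. Their intersection is odd exactly when the two enlargements agree, which happens for one $L'$. This gives $Z_L$.

It also shows that the even intersections are as follows. There are none if $4\nmid d$. They are all the $D\cap D'$ if $d\equiv4$ mod $8$. If $8\mid d$, they are those of the non-regular pairs, hence all except $D$.

Finally, let $M=L\cap L'$ be odd. Then $M^*/M=L'/M\oplus L/M$, where $L'/M$ is the group $A$ of $(D,D')$. The self-dual lattices that meet $L$ in $M$ are odd. As in Proposition~\ref{max}, they correspond to the bilinear forms on $A$ with $B(y,y')+B(y',y)=0$. There are $2^{\rk A}\alpha(A)$ of these, so the odd intersections contribute $H_D[2]$. \qed

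\subsection{$d\le8$: the Euler products}

The lattice $\ZZ^d$ has class number one for $d\le8$ \cite{Kn}, while $E_8\oplus\ZZ^{d-8}$ lies in its genus for $d\ge9$. Passing to even sublattices and to duals gives the same range for $D_d$ and $D_d^*$. Theorem~\ref{mult} and Proposition~\ref{dyadic} now yield the following result.

\begin{theorem}\label{cubic}
For $\ZZ^d$, $D_d$ and $D_d^*$, each of $f^{\iso}$ and $f$ is multiplicative if and only if $d\le8$. In this range, $\varPhi(s)$ is the product of the factors $H_{\gG_p}[1]$ for odd $p$ and the factor from Proposition~$\ref{dyadic}$. For $5\le d\le8$, the quotient $\varPhi^{\iso}(s)/\varXi_d(s)$ is as follows, with $t=2^{-s}$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
 \ZZ^5,D_5&\ZZ^6,D_6&\ZZ^7,D_7&\ZZ^8&D_8\\ \hline
 \dfrac{1-4t}{1+t}&\dfrac1{1+t}&\dfrac{1+8t}{1+t}&
 \dfrac{1+6t+128t^2}{1+t}&\dfrac{1+276t+128t^2}{(1+t)(1+2t)}
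\end{array}
\]
\qed
\end{theorem}

For $d\le4$, our formulas return those of \cite{B,BZ1}. For $\ZZ^5$, the series begin
\begin{align*}
 \varPhi^{\iso}(s)&=1+\tfrac{10}{2^s}+\tfrac{40}{3^s}+\tfrac{80}{4^s}+\tfrac{156}{5^s}+\tfrac{400}{6^s}+\tfrac{400}{7^s}+\tfrac{640}{8^s}+\tfrac{1200}{9^s}+\cdots,\\
 \varPhi(s)&=1+\tfrac{5}{2^s}+\tfrac{40}{3^s}+\tfrac{40}{4^s}+\tfrac{156}{5^s}+\tfrac{200}{6^s}+\tfrac{400}{7^s}+\tfrac{320}{8^s}+\tfrac{1120}{9^s}+\cdots,
\end{align*}
and for $\ZZ^8$, they begin
\begin{align*}
 \varPhi^{\iso}(s)&=1+\tfrac{140}{2^s}+\tfrac{1120}{3^s}+\tfrac{12588}{4^s}+\tfrac{19656}{5^s}+\cdots,\\
 \varPhi(s)&=1+\tfrac{70}{2^s}+\tfrac{1120}{3^s}+\tfrac{5063}{4^s}+\tfrac{19656}{5^s}+\cdots.
\end{align*}

\subsection{Arbitrary $d$: the growth constant}

Both $\rho$ and the mass of $\ZZ^d$ depend on $d$ modulo $8$. This dependence cancels in their quotient.

\begin{theorem}\label{const}
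For every $d\ge3$, the number of $R\in\OO(d,\QQ)$ with $[\ZZ^d:\ZZ^d\cap R\ZZ^d]\le N$ is asymptotically
\[
 \frac{N^{d-1}}{(d-1)(2^{d-1}+1)}\cdot
 \frac{\zeta(2)\zeta(3)\cdots\zeta(d-1)}{\zeta(2)\zeta(4)\cdots\zeta(2d-2)}\cdot
 \prod_{j=1}^d\frac{2\pi^{j/2}}{\Gamma(j/2)}.
\]
\end{theorem}

\pf For an even $p$-adic lattice $P$ of type $(r,\varepsilon)\ne(0,0)$, put
\[
 \beta(P)=\prod_{i=1}^r(1-q^i)\prod_{j=1}^{r+\varepsilon-1}(1+q^j).
\]
In this notation, the mass formula \cite{CS} reads
\[
 \mass(\ZZ^d)=\frac12\prod_{j=1}^d\frac{\Gamma(j/2)}{\pi^{j/2}}\,\prod_p\beta(D_d\otimes\ZZ_p)^{-1}.
\]
Set $s=d-1$ and $\Pi_n=\prod_{j=1}^n(1+q^j)$. By \eqref{G}, $\beta(P)G_P=\Pi_{2r+\varepsilon-1}$. For odd $p$, this equals $\Pi_{d-1}$.

For $p=2$, we claim that $\beta(D)Z_L=\Pi_{d-2}$. Since $2t=q^{d-2}$, this is immediate from Proposition~\ref{dyadic} if $8\nmid d$. If $8\mid d$, then $\beta(\gL)=\nu t\,\beta(D)$, and so
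\[
 \beta(D)Z_L=\frac{(1-t)(1+2t)}{1+t}\,\Pi_{d-3}+\frac{2t}{(1+t)^2}\,\Pi_{d-1}
 =\frac{(1-t)+2t}{1+t}\,\Pi_{d-2}=\Pi_{d-2}.
\]
Together, these give
\[
 \frac{\rho}{\mass(\ZZ^d)}=\frac2{1+2^{1-d}}\prod_{j=1}^d\frac{\pi^{j/2}}{\Gamma(j/2)}\,\prod_p(1-q)\,\Pi_{d-1}.
\]
The last product is $\zeta(2)^{-1}\prod_{j=2}^{d-1}\zeta(j)/\zeta(2j)$. Now apply Theorem~\ref{asym}. \qed

\smallskip
For $d=3$ and $d=4$, the constants are $144/\pi^2$ and $100800\,\zeta(3)/\pi^6$. These are twice the values found in \cite{B} for the rotations.

\section{The root lattices of types $A$ and $E$}

The lattices $E_6$, $E_7$ and $E_8$ are maximal at all primes, so Proposition~\ref{max} gives all their local factors. The same applies to $A_d$ at the primes $p\nmid d+1$.

Let $p\mid d+1$ and $L=A_d\otimes\ZZ_p$. As $L^*/L$ is cyclic, we have $L=U\perp\langle w\rangle$ with $U$ even and self-dual. The valuation $e$ of $Q(w)$ is that of $(d+1)/2$. The lattice $L$ is maximal if $e\le1$. The remaining case is the following.

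\begin{prop}\label{An}
Let $h=\lfloor e/2\rfloor\ge1$, $P=U\perp\langle p^{-h}w\rangle$ and $z=p^{d-1}t$. Then
\[
 Z_L=(1-t)\,\frac{1-z^h}{1-z}\,G_L+\nu\,t\,z^{h-1}\,G_P,
\]
where
\[
 \nu=\begin{cases}
 p^{d-1},&e\text{ odd},\\
 \frac12\,|\{x\in P/pP\mid Q(x)=Q(p^{-h}w)\}|,&e\text{ even},\ p\ne2,\\
 |\{x\in U/2U\mid Q(x)=0\}|,&e\text{ even},\ p=2.
 \end{cases}
\]
\end{prop}

\pf The even overlattices of $L$ are the $L_i=U\perp\langle p^{-i}w\rangle$ with $0\le i\le h$. For $i<h$, they have the type of $L$. Corollary~\ref{two} with $j=1$ gives
\[
 Z_{L_{i-1}}=(1-t)\,G_L+\nu_i\,t\,Z_{L_i},
\]
where $\nu_i$ counts the copies of $L_{i-1}$ in $L_i$. Since $Z_P=G_P$, it suffices to show that $\nu_i=p^{d-1}$ for $i<h$ and $\nu_h=\nu$. Put $v=p^{-i}w$ and $c=Q(v)$.

Let $p\mid2c$. A sublattice of index $p$ in $L_i$ that contains $v$ has a non-cyclic discriminant group. Each of the other $p^{d-1}$ is spanned by $pv$ and by
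\[
 U_x=\{u+(u\cdot x)v\mid u\in U\},
\]
where $x$ runs through $U$ modulo $pU$. Here, $U_x$ is self-dual, with quadratic form $Q(u)+c\,(u\cdot x)^2$. By Hensel's lemma and Witt cancellation, the sublattice is isometric to $L_{i-1}$ if and only if $U_x$ and $U$ have the same type. This always holds if $p\mid c$. If $p=2$ and $c$ is odd, the Arf invariants differ by $Q(x)$.

If $p\nmid2c$, then $L_i=P$ is self-dual. Its sublattices of index $p$ are the $\{y\mid x\cdot y\equiv0\bmod p\}$, one for each line $\mathbb F_px$ in $P/pP$. Such a sublattice is isometric to $L_{h-1}$ if and only if $Q(x)/c$ is a non-zero square modulo $p$. Each of these lines has two vectors with $Q(x)=c$. \qed

\smallskip
We now have $Z_{\gG_p}$ for all irreducible root lattices and all primes, and hence the constant $\rho$ of Theorem~\ref{asym}. The lattices $A_5$, $A_6$, $A_7$, $E_6$, $E_7$ and $E_8$ have class number one \cite{LK}. For them, $2r+\varepsilon<d$ occurs in four cases only. The type of $A_5$ at $3$ is $(1,2)$. The type of $A_6$ at $7$, and of $E_6$ at $3$, is $(2,1)$. The type of $A_7$ at $2$ is $(3,0)$, with $e=2$ and $\nu=36$. So Theorem~\ref{mult} gives the following.

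\begin{theorem}\label{root}
For $E_7$ and $E_8$, one has $\varPhi^{\iso}(s)=\varXi_d(s)$. For the other four lattices, the quotient $\varPhi^{\iso}(s)/\varXi_d(s)$ is as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
 A_5&A_6&A_7&E_6\\ \hline
 \dfrac{1-3^{2-s}}{1+3^{-s}}&\dfrac1{1+7^{-s}}&
 \dfrac{1+43\cdot2^{-s}+28\cdot4^{-s}}{1+2^{-s}}&\dfrac1{1+3^{-s}}
\end{array}
\]
All Euler factors of $\varPhi(s)$ are given by Proposition~$\ref{max}$, except that of $A_7$ at $2$. \qed
\end{theorem}

For $E_8$, the two series begin
\begin{align*}
 \varPhi^{\iso}(s)&=1+\tfrac{135}{2^s}+\tfrac{1120}{3^s}+\tfrac{11790}{4^s}+\tfrac{19656}{5^s}+\cdots,\\
 \varPhi(s)&=1+\tfrac{135}{2^s}+\tfrac{1120}{3^s}+\tfrac{10215}{4^s}+\tfrac{19656}{5^s}+\cdots.
\end{align*}

\section{Concluding remarks}

For rational lattices, the two obstacles named in \cite{B} are of a different nature. Quaternions can be avoided, since Theorem~\ref{rec} needs no parametrization of the isometries. The failure of factorization cannot be avoided: by Theorem~\ref{mult}, there is no Euler product once the class number exceeds one. In that case, our exact formulas count lattices in the whole genus, and our results on $f^{\iso}$ and $f$ themselves are asymptotic.

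Some questions remain. We have no analogue of Theorem~\ref{rec} for $C_L$. In particular, we have not evaluated $C_L$ for $A_d$ at the primes of Proposition~\ref{An}. For class number greater than one, we know $\gamma$ only as the series \eqref{gamma}. Finally, the modules that occur for quasicrystals have not been treated here.

\appendix
\section{Two sums over finite Abelian groups}

Write $(x)_k=\prod_{i=0}^{k-1}(1-xq^i)$ and $z=p^{d-1}t$. We first recall an identity of Cohen and Lenstra \cite{CL},
\begin{equation}\label{CL}
 \sum_{\rk A=k}\frac{|A|^{d-1-s}}{|\Aut A|}=\frac{q^{k^2}z^k}{(q)_k\,(qz)_k}.
\end{equation}
Indeed, there are $|A|^k(q)_k/|\Aut A|$ sublattices of $\ZZ_p^k$ with quotient $A$. As $A$ runs through the groups of rank $k$, these are all sublattices of $p\ZZ_p^k$. Their generating function by index in $\ZZ_p^k$ is $p^{-k\sigma}\prod_{i=0}^{k-1}(1-p^{i-\sigma})^{-1}$, compare \cite[Appendix]{B}. Putting $\sigma=s+k+1-d$ gives \eqref{CL}.

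With $u=-q^{1-r-\varepsilon}$, one has
\[
 \delta_k\,q^{k^2}z^k=(q^{-r})_k\,(u)_k\,(q^{r+1}z/u)^k.
\]
The $q$-Chu--Vandermonde identity \cite[\S1.5]{GR} therefore gives
\[
 G_L=\sum_{k=0}^r\frac{(q^{-r})_k\,(u)_k}{(q)_k\,(qz)_k}\Bigl(\frac{q^{r+1}z}{u}\Bigr)^k
 =\frac{(qz/u)_r}{(qz)_r}=\frac{(-q^{r+\varepsilon}z)_r}{(qz)_r},
\]
which is \eqref{G}.

For the second sum, describe $A$ by the ranks $\lambda_j=\rk(p^{j-1}A)$. Then
\[
 |\Aut A|=\prod_{j\ge1}p^{\lambda_j^2}\,(q)_{\lambda_j-\lambda_{j+1}},\qquad
 \alpha(A)=\prod_{j\ge1}p^{\lambda_j(\lambda_j-1)/2},
\]
see \cite[Ch.~II, \S1]{Mac} for the first formula. With $\xi_k=p^{k(2d-3k-1)/2}\,t^k$, it follows that
\[
 \frac{N_L(A)}{\alpha(A)|A|^s}=\delta_{\lambda_1}\prod_{j\ge1}\frac{\xi_{\lambda_j}}{(q)_{\lambda_j-\lambda_{j+1}}}.
\]
Fix the different non-zero values $k_1>\dots>k_\ell$ of the $\lambda_j$, and sum over their multiplicities. This gives the following closed form.

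\begin{prop}
For constant $\eta$, one has
\[
 H_L[\eta]=1+\sum_{\ell\ge1}\ \sum_{r\ge k_1>\dots>k_\ell\ge1}\frac{\delta_{k_1}}{\eta^{k_1}}
 \prod_{j=1}^\ell\frac1{(q)_{k_j-k_{j+1}}}\cdot\frac{\xi_{k_j}}{1-\xi_{k_j}},
\]
where $k_{\ell+1}=0$. \qed
\end{prop}

The other weights in Propositions~\ref{max} and~\ref{dyadic} depend only on finitely many of the $\lambda_j$. After fixing those, the same summation applies.

\end{document}
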